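\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{maintheo}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ori}{o}

\title{Twisting numbers and the Goldman bracket\\ of a simple curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chas \cite{C1} proved that, on a surface with boundary, the Goldman bracket of a homologically non-trivial simple curve with any curve has as many terms as their minimal number of intersection points. We give a short proof that uses only reduced paths in a graph. A single integer, the twisting number, goes up on every positive term of the bracket and down on every negative term, so no terms cancel. A multiplicative version of the argument covers all simple curves on compact oriented surfaces.
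\end{abstract}

\section{Introduction}

The Goldman bracket \cite{Gol} of two closed curves on an oriented surface is a signed sum of free homotopy classes, one for each intersection point. Goldman showed that if one curve is simple and the bracket vanishes, then the curves can be made disjoint, and he asked for a topological proof. The following theorem of Chas \cite[Theorem 5.3]{C1} is the subject of this note.

\begin{maintheo}
Let $\Sigma$ be a compact oriented surface with non-empty boundary, let $\alpha$ be a simple closed curve on $\Sigma$ that is not homologous to zero, and let $\beta$ be any closed curve. Then the two classes have representatives whose bracket has no cancellation. The number of terms of $[\alpha,\beta]$, counted with multiplicity, is the minimal intersection number $i(\alpha,\beta)$.
\end{maintheo}

We know of three earlier proofs. The original one builds representatives without bigons from hyperbolic geodesics, matches their intersection points with linked pairs of subwords, and then compares the resulting terms. Chas \cite{C2} later treated all simple curves, using the conjugacy theorems for amalgamated products and HNN extensions. The shortest of the three is due to Kabiraj \cite{Ka}; Chas and Kabiraj \cite{CK} give its analogue for undirected curves. It follows the intersection points of two geodesics through Teichm\"uller space, shows by hyperbolic trigonometry that equal terms force equal angles, and concludes with Kerckhoff's monotonicity of angles under twisting \cite{Ke}.

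There is no need to study when two terms are equal. It is enough to have one function of free homotopy classes that tells positive terms from negative ones.
\begin{itemize}
\item We define an integer $\tau$ by counting edges of a reduced path. It equals $\tau(\beta)+m$ on every positive term and $\tau(\beta)-m$ on every negative term, where $m>0$ is the number of edges of $\alpha$. This proves the theorem.
\end{itemize}
The proof relies on the homotopy invariance of the bracket and on the uniqueness of reduced closed paths in a graph. It uses no metric, no linked pairs and no splitting of the fundamental group. It needs no criterion for minimal position either, since the minimality of our representatives is part of the conclusion.
\begin{itemize}
\item With the leading coefficient of a trace in place of $\tau$, the same argument removes the hypotheses on homology and on the boundary (Theorem~\ref{general}, first proved in \cite{C2}).
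\end{itemize}

Several ingredients have earlier sources. Placing $\alpha$ in a spine corresponds to the choice of generators in \cite[Lemma 5.2]{C1}, and the terms of the bracket are described as insertions of $\alpha$ in \cite{C1,C2}. The number $\tau$ is modelled on the Dehn--Thurston twist coordinate. The traces are taken along Goldman's twist flow \cite{Gol}. Top-degree terms of such matrix products were used by Shalen \cite{Sh} for amalgamated products, and in \cite{CM,MS} for simple curves. What we have not found elsewhere is the use of either invariant to separate the signs in the bracket.

Section~\ref{twist} contains the whole proof of Theorem~\ref{main}, and Section~\ref{all} contains the extension. The paper \cite{C1} also presents the Goldman--Turaev Lie bialgebra by linked pairs. We do not use that presentation, but Appendix~\ref{linked} shows that it too can be obtained without minimal representatives.

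\section{The twisting number}\label{twist}

\subsection{The bracket and its number of terms}

Surfaces are compact, connected and oriented, and curves are closed and oriented. Simple curves are taken in the interior of the surface. We write $\cl{\gamma}$ for the free homotopy class of $\gamma$. Two curves $\alpha$ and $\beta$ are in \emph{general position} if they meet in finitely many transverse double points. The least number of such points among homotopic pairs is $i(\alpha,\beta)$. For a pair in general position,
\[
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\e_p\,\cl{\alpha\cdot_p\beta}.
\]
Here $\alpha\cdot_p\beta$ is the product of the two loops based at $p$. The sign $\e_p$ is $1$ if $\beta$ crosses from the right of $\alpha$ to its left, and $-1$ otherwise. The sum depends only on $\cl\alpha$ and $\cl\beta$ \cite[\S5]{Gol}. Its \emph{number of terms} $N(\alpha,\beta)$ is the sum of the absolute values of its coefficients, after equal classes are collected. (In \cite{C1} the trivial class is set to zero. This makes no difference, because the terms we exhibit are non-trivial.)

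\begin{lem}\label{count}
Suppose that $\alpha$ and $\beta$ are in general position with $n$ intersection points, and that points of opposite signs never give the same class. Then $N(\alpha,\beta)=i(\alpha,\beta)=n$.
\end{lem}
\begin{proof}
By hypothesis $N(\alpha,\beta)=n\ge i(\alpha,\beta)$. Computing the bracket on a pair with the fewest intersection points gives $N(\alpha,\beta)\le i(\alpha,\beta)$.
\end{proof}

\subsection{Definition of the twisting number}

In the rest of this section $\partial\Sigma\neq\emptyset$, and $\alpha$ is simple and not homologous to zero.

\begin{lem}\label{spine}
The surface $\Sigma$ deformation retracts onto a finite graph $\Gamma$ that contains $\alpha$.
\end{lem}
\begin{proof}
Every component of $\Sigma\setminus\alpha$ meets $\partial\Sigma$, for otherwise $\alpha$ would separate $\Sigma$ and bound that component. Triangulate $\Sigma$ with $\alpha$ in the $1$-skeleton. Collapse the triangles one at a time, each across an edge that is not in $\alpha$ and belongs to no other remaining triangle. Such an edge exists as long as some triangle remains. Indeed, join that triangle to $\partial\Sigma$ by a path avoiding $\alpha$ and the vertices, and take the edge where the path first leaves the remaining triangles or reaches $\partial\Sigma$. What is left at the end is $\Gamma$.
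\end{proof}

Closed edge paths in $\Gamma$ are read cyclically. Such a path is \emph{reduced} if no edge is followed by its reverse. As in any graph, each non-trivial free homotopy class of $\Gamma$, and hence of $\Sigma$, contains exactly one reduced closed path.

\begin{defi}
Let $w$ be a reduced closed path that is not contained in $\alpha$. A \emph{visit} of $w$ is a maximal subpath $r$ lying in $\alpha$; it may be a single vertex. Let $k(r)$ be the number of edges of $r$, taken with a minus sign if $r$ runs against $\alpha$. The edge of $w$ before $r$ arrives from one side of $\alpha$, and the edge after $r$ leaves to one side. Set
\[
\e(r)=\begin{cases}
\phantom{-}1&\text{if $w$ arrives from the right and leaves to the left,}\\
-1&\text{if $w$ arrives from the left and leaves to the right,}\\
\phantom{-}0&\text{if $w$ arrives and leaves on the same side.}
\end{cases}
\]
The \emph{twisting number} of $w$ is the sum over all visits
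\[
\tau(w)=\sum_r\e(r)\,k(r).
\]
\end{defi}

Since reduced paths are unique, $\tau(w)$ depends only on the free homotopy class of $w$.

\subsection{Proof of Chas's theorem}

\begin{theo}\label{main}
Let $\Sigma$ be a compact oriented surface with non-empty boundary, let $\alpha$ be a simple closed curve on $\Sigma$ that is not homologous to zero, and let $\beta$ be any closed curve. Then the two classes have representatives whose bracket has no cancellation, and $N(\alpha,\beta)=i(\alpha,\beta)$.
\end{theo}
\begin{proof}
If $\beta$ is homotopic into $\alpha$, it can be pushed off $\alpha$ and there is nothing to prove. Otherwise, let $w$ be the reduced closed path in its class. Slide each visit $r$ of $w$ slightly off $\alpha$, to the side from which $w$ arrives. If $\e(r)=0$, this part of the curve now misses $\alpha$. If $\e(r)\neq0$, it crosses $\alpha$ once, near the last vertex of $r$, with sign $\e(r)$. Keeping these crossing points distinct, we obtain a representative in general position with $\alpha$, and it gives
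\[
[\alpha,\beta]=\sum_{r:\ \e(r)\neq0}\e(r)\,\cl{w_r}.
\]
Here $w_r$ is obtained from $w$ by adding one full turn around $\alpha$ to $r$ and removing any backtracking inside $\alpha$. In other words, $r$ is replaced by the reduced path $r'$ in $\alpha$ with the same endpoints and $k(r')=k(r)+m$, where $m$ is the number of edges of $\alpha$.

The path $w_r$ is reduced. The edges before and after $r'$ are not in $\alpha$, so they cannot cancel an edge of $r'$. If $r'$ is a single vertex, they cannot cancel each other, because they meet that vertex on opposite sides of $\alpha$.

The visits of $w_r$ are those of $w$, with $r'$ in place of $r$, and $\e(r')=\e(r)$. Hence
\[
\tau(w_r)=\tau(w)+\e(r)\,m.
\]
Terms of opposite signs therefore have different twisting numbers, so they are different classes. Lemma~\ref{count} completes the proof.
\end{proof}

\begin{ex}
On the torus with one hole, let $\Gamma$ consist of two loops $a=\alpha$ and $b$, with $b$ crossing $a$ from right to left. The path $w=b\,a^2\,b\,a\,\ov b\,\ov b\,a$ has four visits, with $\e=1,0,-1,0$ and $k=2,1,0,1$. Thus $\tau(w)=2$ and
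\[
[a,w]=\cl{b\,a^3\,b\,a\,\ov b\,\ov b\,a}-\cl{b\,a^2\,b\,a\,\ov b\,a\,\ov b\,a}.
\]
The two terms have the same length and the same homology class. Their twisting numbers are $3$ and $1$.
\end{ex}

\section{Arbitrary simple curves}\label{all}

When $\Sigma$ is closed or $\alpha$ bounds, the graph $\Gamma$ is not available. We replace $\tau$ by a number that is multiplied by a constant $\mu$ on positive terms and divided by $\mu$ on negative terms.

\subsection{Twisted traces}

Assume that $\chi(\Sigma)<0$ and that $\alpha$ is simple and not null-homotopic. Choose a base point $x\in\alpha$, and let $a\in\pi=\pi_1(\Sigma,x)$ be the class of $\alpha$. We use three textbook facts.
\begin{enumerate}
\item[(1)] The group $\pi$ can be identified with a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$ whose non-trivial elements are all hyperbolic \cite[Chapter 1]{FM}.
\item[(2)] In such a group, the stabilizer of a point of $\mathbb R\cup\{\infty\}$ is cyclic \cite[\S8.1]{B}.
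\item[(3)] The element $a$ is not a proper power \cite[Proposition 1.4]{FM}.
\end{enumerate}
Conjugate so that $a=\diag(\mu,\mu^{-1})$ with $\mu>1$. Our matrices are defined up to sign, so we take absolute values of traces and entries.

\begin{lem}\label{entries}
An element $g\in\pi$ with a zero entry is a power of $a$.
\end{lem}
\begin{proof}
By (2) and (3), the points $0$ and $\infty$ have the same stabilizer $C$, generated by $a$. A zero entry means that $g$ sends some point of $\{0,\infty\}$ into $\{0,\infty\}$. Then $gCg^{-1}=C$, so $g$ permutes the two fixed points of $C$. If it exchanged them, it would have trace zero, contrary to (1). Hence $g\in C$.
\end{proof}

Let $\gamma$ be a curve transverse to $\alpha$, crossing it successively at $p_1,\dots,p_n$ with signs $\e_1,\dots,\e_n$. Indices are taken modulo $n$. Let $\gamma_j$ be the arc of $\gamma$ from $p_j$ to $p_{j+1}$, choose a path $u_j$ in $\alpha$ from $x$ to $p_j$, and put $b_j=u_j\gamma_ju_{j+1}^{-1}\in\pi$. For $t>0$, set $D=\diag(t,t^{-1})$ and
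\[
T_\gamma(t)=\bigl|\tr\bigl(D^{\e_1}b_1D^{\e_2}b_2\cdots D^{\e_n}b_n\bigr)\bigr|.
\]
If $n=0$, let $T_\gamma(t)$ be the absolute trace of the conjugacy class of $\gamma$.

\begin{lem}\label{invariance}
The function $T_\gamma$ depends only on $\cl\gamma$.
\end{lem}
\begin{proof}
The trace is cyclic, so the choice of $p_1$ does not matter. Another choice of $u_j$ replaces $b_{j-1}D^{\e_j}b_j$ by $b_{j-1}a^{-k}D^{\e_j}a^kb_j$, which is the same because $a$ and $D$ commute. During a generic homotopy the crossings move continuously, and the $u_j$ can be dragged along without changing the $b_j$. The only exceptions are finitely many tangencies, each of which creates or removes two consecutive crossings of opposite signs. For suitable paths $u_j$, the short arc between these two crossings has $b_j=1$. It contributes $D^{\e_j}D^{-\e_j}=1$, so the trace is unchanged.
\end{proof}

Index the rows and columns of a matrix by $1,-1$, in this order. As $t\to\infty$, the matrix $t^{-1}D^{\e}$ tends to the matrix whose only non-zero entry is a $1$ in position $(\e,\e)$. Hence, for $n\ge1$,
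\begin{equation}\label{top}
\lim_{t\to\infty}t^{-n}\,T_\gamma(t)=\prod_{j=1}^n\bigl|(b_j)_{\e_j,\e_{j+1}}\bigr|.
\end{equation}

\subsection{The general theorem}

\begin{theo}[Chas \cite{C2}]\label{general}
On any compact oriented surface, if $\alpha$ is simple, then $N(\alpha,\beta)=i(\alpha,\beta)$ for every closed curve $\beta$.
\end{theo}
\begin{proof}
If $\alpha$ is null-homotopic, or $\Sigma$ is a sphere, a disk or an annulus, there are disjoint representatives. On the torus, straight representatives cross with a single sign, and Lemma~\ref{count} applies. So we may use the notation above. Choose $\beta$ in its class, in general position with $\alpha$, with the least number $n$ of crossings. We may assume $n\ge1$. Let $c$ be the product \eqref{top} for $\beta$.

We claim that $c\neq0$. If its $j$-th factor vanishes, then $b_j$ is a power of $a$ by Lemma~\ref{entries}, so the arc $\beta_j$ is homotopic into $\alpha$ with its endpoints fixed. The diagonal entries of a power of $a$ are non-zero, so $\e_j\neq\e_{j+1}$. Pushing $\beta_j$ across $\alpha$ then removes two crossings, a contradiction.

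In the term $\alpha\cdot_{p_j}\beta$, push the inserted copy of $\alpha$ to the side that $\beta$ enters at $p_j$. The resulting curve has the same crossings and signs as $\beta$, with $ab_j$ in place of $b_j$. Left multiplication by $a$ multiplies row $\e_j$ by $\mu^{\e_j}$. So the limit \eqref{top} for this term is $\mu^{\e_j}c$. By Lemma~\ref{invariance}, terms of opposite signs are different classes, and none is the trivial class, for which $T$ is constant. Now apply Lemma~\ref{count}.
\end{proof}

\appendix
\section{Linked pairs and the Lie bialgebra}\label{linked}

Here we reprove \cite[Proposition 4.1 and Theorem 4.2]{C1}; other combinatorial treatments are in \cite{Gon,Y}. The chords and strips below are those of \cite{C1}, and the sums \eqref{chords} appear in \cite{Y}. We count crossings in a strip with signs, so that bigons do no harm.

In this appendix the trivial class is set to zero. For a generic curve $\gamma$, let $\gamma_{st}$ be its arc from the parameter $s$ forward to the parameter $t$. Turaev's cobracket is
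\[
\Delta\cl\gamma=\sum\e(s,t)\,\cl{\gamma_{st}}\otimes\cl{\gamma_{ts}}.
\]
The sum runs over ordered pairs $s\ne t$ with $\gamma(s)=\gamma(t)$, and $\e(s,t)$ is the sign of the frame $(\gamma'(s),\gamma'(t))$. By \cite{Gol,T}, the bracket and $\Delta$ are well defined and form a Lie bialgebra.

Present a surface with boundary as a disk with disjoint boundary intervals, called \emph{gates}. The gates are labelled by free generators and their inverses, and gate $x$ is glued to gate $\ov x$. The letter $x$ stands for leaving the disk through gate $x$. For three or four distinct letters, let $\ori(\cdots)$ be $1$ if their gates are in counterclockwise order, $-1$ if they are in clockwise order, and $0$ otherwise.

Let $V=(v_i)$ and $W=(w_j)$ be reduced cyclic words, read periodically. Write $V_i$ for the rotation of $V$ that starts at $v_i$, and $V_{ij}=v_i\cdots v_{j-1}$. Consider occurrences of subwords $P=p_1Yp_2$ of $V$ and $Q$ of $W$ of one of the following types. In the last two, $Y$ is non-empty, with first letter $x_1$ and last letter $x_2$.
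\begin{enumerate}
\item[(1)] $Y$ is empty, $Q=q_1q_2$, and $\ov p_1,\ov q_1,p_2,q_2$ are distinct.\\ Set $\sign(P,Q)=\ori(\ov p_1\ov q_1p_2q_2)$.
\item[(2)] $Q=q_1Yq_2$, with $p_1\ne q_1$ and $p_2\ne q_2$.\\ Set $\sign(P,Q)=\frac12\bigl(\ori(\ov p_1\ov q_1x_1)+\ori(p_2q_2\ov x_2)\bigr)$.
\item[(3)] $Q=q_1\ov Yq_2$, with $p_1\ne\ov q_2$ and $p_2\ne\ov q_1$.\\ Set $\sign(P,Q)=\frac12\bigl(\ori(q_2\ov p_1x_1)+\ori(\ov q_1p_2\ov x_2)\bigr)$.
\end{enumerate}
The pair is \emph{linked} if its sign is non-zero. Let $i$ be the position of $p_2$. Let $j$ be the position of $q_2$ in types (1) and (2), and the position following $q_1$ in type (3).

\begin{theo}[Chas \cite{C1}]
Summing over the linked pairs of $(V,W)$ and of $(V,V)$ respectively,
\[
[V,W]=\sum\sign(P,Q)\,\cl{V_iW_j},\qquad
\Delta V=\sum\sign(P,Q)\,\cl{V_{ij}}\otimes\cl{V_{ji}}.
\]
These formulas therefore define a Lie bialgebra. It is involutive, that is, $[\,,]\circ\Delta=0$.
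\end{theo}
\begin{proof}
Draw $V$ as a generic succession of straight chords $A_i$ from gate $\ov v_{i-1}$ to gate $v_i$. Draw $W$ in the same way with chords $B_j$; for the cobracket take $B_j=A_j$. If $e_{ij}\in\{0,\pm1\}$ is the intersection number of $A_i$ with $B_j$, then by definition
\begin{equation}\label{chords}
[V,W]=\sum_{i,j}e_{ij}\,\cl{V_iW_j},\qquad
\Delta V=\sum_{i\ne j}e_{ij}\,\cl{V_{ij}}\otimes\cl{V_{ji}}.
\end{equation}
If $A_i$ and $B_j$ have ends on the same gate $x$, follow both curves through that gate to a new pair of chords, and call the two pairs adjacent. This step conjugates the words in \eqref{chords} by $x$, so it preserves their classes. Since $V$ and $W$ are reduced, the two ends of a chord lie on different gates. Hence distinct chords lead to distinct chords, and each pair has at most two adjacencies. The pairs thus fall into paths and cycles, and it remains to add up the $e_{ij}$ along each of these.

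Take one copy of the disk for each pair in a given path or cycle, and glue the copies along the gates used. The chords join into two curves or arcs, whose algebraic intersection number is the required sum. A cycle gives two closed curves in an annulus, so the sum is zero. A path gives two arcs in a disk. They spell a pair $(P,Q)$ of type (1), (2) or (3), and each such pair comes from exactly one path.

The intersection number of these two arcs is $\sign(P,Q)$. This is clear in type (1). In type (2), draw the strip of disks from left to right. Then $\ori(\ov p_1\ov q_1x_1)=1$ exactly when $P$ starts above $Q$, and $\ori(p_2q_2\ov x_2)=1$ exactly when $P$ ends below $Q$. The intersection number is the mean of these two signs. Type (3) follows by reversing $Q$. This proves the formulas.

For involutivity we use the cancellation of \cite[Appendix B]{C1}. Once their corners are rounded, $\gamma_{st}$ and $\gamma_{ts}$ meet at the double points $\gamma(u)=\gamma(v)$ with $s,u,t,v$ in cyclic order. Summing over all such quadruples,
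\[
[\,,]\circ\Delta\cl\gamma=\sum\e(s,t)\,\e(u,v)\,\cl{\gamma_{ut}\gamma_{su}\gamma_{vs}\gamma_{tv}}.
\]
The substitution $(s,u,t,v)\mapsto(u,t,v,s)$ permutes the quadruples, preserves the class and reverses the sign. Hence the sum is zero.
\end{proof}

\begin{rem}
Three points relate these definitions to those of \cite{C1}. First, the letters in $\ori(\cdots)$ need only be distinct, as in the examples there. Second, in type (3) the class $\cl{V_iW_j}$ is described there by deleting $Y$ and $\ov Y$. When $Y$ is longer than $V$ or $W$, this must be read as reduction of the cyclic word $V_iW_j$. Third, the cobracket there uses only subwords no longer than $V$, and this bound is automatic. In type (2), two different rotations of $V$ contain the same letters, so they differ in at least two places. In type (3), $Y$ and $\ov Y$ can neither overlap nor abut, since no non-empty reduced word is its own inverse.
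\end{rem}

\begin{thebibliography}{99}

\bibitem{B} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{CM} L. Charles and J. March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $SU(2)$}, arXiv:0901.3064.

\bibitem{C1} M. Chas, \emph{Combinatorial Lie bialgebras of curves on surfaces}, Topology 43 (2004), 543--568; arXiv:math/0105178.

\bibitem{C2} M. Chas, \emph{Minimal intersection of curves on surfaces}, Geom. Dedicata 144 (2010), 25--60.

\bibitem{CK} M. Chas and A. Kabiraj, \emph{The Lie bracket of undirected closed curves on a surface}, Trans. Amer. Math. Soc. 375 (2022), 2365--2386.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gol} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

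\bibitem{Gon} A. Gonz\'alez, \emph{The Lie bialgebra structure of the vector space of cyclic words}, arXiv:1111.4709.

\bibitem{Ka} A. Kabiraj, \emph{Equal angles of intersecting geodesics for every hyperbolic metric}, New York J. Math. 24 (2018), 167--181.

\bibitem{Ke} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{MS} S. Maloni and C. Series, \emph{Top terms of polynomial traces in Kra's plumbing construction}, arXiv:1001.2515.

\bibitem{Sh} P. B. Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979), 187--197.

\bibitem{T} V. G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\bibitem{Y} R. Yamamoto, \emph{Partitions of cyclic words and Goldman--Turaev Lie bialgebra}, arXiv:2203.08433.

\end{thebibliography}
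\end{document}
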